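\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\hat\varphi}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}

\title{A Gumbel law for the uniform error of\\ monotone frontier estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daouia, Florens and Simar showed that the free disposal hull estimator of a
monotone frontier has a Weibull limit at a given input level exactly when a
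regular variation condition holds there. We determine the limit law of its
largest error over a whole box of inputs. If the same condition holds uniformly,
the frontier increases at a linear rate and the marginal distributions are
continuous, then the largest standardized error is asymptotically Gumbel, with
convergence of all moments. The number of inputs is arbitrary, the tail index may
vary, and no joint density is needed. Under second order conditions we obtain the
limit law in supremum norm and a data-driven simultaneous confidence band of
asymptotically exact level. Examples show that the theorem fails under the
pointwise condition alone, and for flat frontiers.
\end{abstract}

\section{Introduction}

A basic task of efficiency analysis is to recover, from observed firms, the
largest output that given inputs can produce. Let $(X_i,Y_i)$, $i=1,\ldots,n$, be
independent copies of a pair $(X,Y)\in\mathbb{R}^p_+\times\mathbb{R}_+$ of inputs
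and output, and let $F_X$ be the distribution function of $X$. In the formulation
of Cazals \textit{et al.}~\cite{CFS}, the frontier is the non-decreasing function
\[
\varphi(x)=\sup\{y\ge0\mid \PP(X\le x,\ Y>y)>0\},
\]
where vectors are compared componentwise. Write $\hp_{n,k}(x)$ for the $(k+1)$th
largest of the numbers $Y_i1(X_i\le x)$. Then $\hp_{n,0}$ is the \emph{free
disposal hull} (FDH) estimator of Deprins \textit{et al.}~\cite{DST}, and the
$\hp_{n,k}$, $k\ge1$, are its robust quantile-type variants \cite{ADT,DFS}.

At a single point $x$, these estimators are well understood. Park \textit{et
al.}~\cite{PSW} found a Weibull limit when the density of $(X,Y)$ jumps at the
frontier. Hwang \textit{et al.}~\cite{HPR} allowed the density to behave like a
power of the distance to the frontier, for $p=1$. Daouia \textit{et
al.}~(\cite{DFS}, Theorem 2.1) then proved that $\varphi(x)-\hp_{n,0}(x)$, suitably
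scaled, has a non-degenerate limit if and only if
\begin{equation}\label{rv}
r\mapsto\PP(X\le x,\ Y>\varphi(x)-r)\quad\text{is regularly varying at $0$ with
some index $\rho_x>0$}.
\end{equation}
They also obtained the moments and built confidence intervals for $\varphi(x)$.
Further estimators and intervals for $\varphi(x)$ appear in \cite{DFS2,DGG}.

These limit laws are pointwise, whereas one usually assesses many firms against
the same estimated frontier. Less is known about the uniform error. Korostelev
\textit{et al.}~\cite{KST} solved the first order minimax problem in the Hausdorff
metric, for $p=1$ and uniformly distributed data. Limit laws for the uniform error
go back to Geffroy~\cite{Gef} for histogram-type estimators, which are built from
disjoint strips. They are also known for random convex hulls; see \cite{BHB,Son}
and the references therein. We know of no such law for the FDH estimator, beyond
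the homogeneous case discussed below.

In this paper, we strengthen the theorem of \cite{DFS} from one point to a box of
inputs, for all $p$ and $k$. First, we show that \eqref{rv}, assumed uniformly in
$x$, yields a Gumbel law for the largest standardized error, as soon as the
frontier increases at a linear rate and the marginals are continuous. The notable
point is that \eqref{rv} concerns one input level at a time. We assume nothing
about how the slowly varying factors at neighboring inputs compare, and no
anti-clustering condition. Second, we derive the limit law of the unstandardized
supremum distance. Third, we construct a simultaneous confidence band that
requires no knowledge of $\rho_x$ or of the law of $(X,Y)$.

The proof treats the question as one of random coverage. If the frontier is affine
and the law near it has a pure power tail that is invariant under translation
along the frontier, then each observation covers a small simplex of inputs, and
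these simplices form a homogeneous Boolean model. Gumbel laws for such models are
due to Hall~\cite{Hall} and Janson~\cite{Jan}; see \cite{PH,PY} for recent work.
We borrow from that theory the device of detecting a hole by one of its corners.
Our corners are also close to the \emph{generators} used by Fill \textit{et
al.}~\cite{FNS} to locate the Pareto frontier of independent exponential
coordinates. What is new here is that \eqref{rv} and monotonicity already force
local homogeneity on all but a negligible part of the frontier
(Lemma~\ref{cells}), and that corners can then be counted without a density
(Lemma~\ref{mass}).

Section~\ref{main} states the results and gives examples. Section~\ref{concl}
discusses what remains open. All proofs are in the Appendix.

\section{The main results}\label{main}

Throughout, $k\ge0$ is a fixed integer and $K\subset\mathbb{R}^p_+$ is a compact
box with non-empty interior on which $F_X>0$. We assume that each of the $p+1$
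coordinates of $(X,Y)$ has a continuous distribution function. Coordinates of
inputs are written as superscripts, and $e_1,\ldots,e_p$ are the unit vectors. For
$x\in K$ and $0<m<F_X(x)$, put
\begin{gather*}
S(x,y)=\PP(X\le x,\ Y>y),\qquad \psi(x,r)=S(x,\varphi(x)-r),\\
b(x,m)=\max\{r\mid\psi(x,r)\le m\}.
\end{gather*}
Thus $b(x,1/n)$ is the norming constant of \cite{DFS}. We use two conditions.
\begin{itemize}
\item[(F)] There are $0<g_-\le g_+<\infty$ such that
$g_-s\le\varphi(x+se_i)-\varphi(x)\le g_+s$ whenever $s>0$ and $x,x+se_i\in K$.
\item[(U)] There are numbers $\rho_x>0$ such that, for each $s>0$,
$\psi(x,sr)/\psi(x,r)\to s^{\rho_x}$ as $r\downarrow0$, uniformly in $x\in K$.
\end{itemize}
Under (F), $\psi$ is continuous, so (U) makes $x\mapsto\rho_x$ continuous. We
write $\rho_-$ and $\rho_+$ for its minimum and maximum on $K$. We denote by $G$ a
variable with $\PP(G\le u)=\exp(-e^{-u})$.

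\subsection{Asymptotic Gumbel distribution}

At each $x$, the standardized error $nS(x,\hp_{n,0}(x))$ is asymptotically
exponential. We study the largest standardized error
\[
T_n=\sup_{x\in K}nS(x,\hp_{n,k}(x)).
\]
For $0<t<n\min_KF_X$, the event $\{T_n\le t\}$ says that
$\varphi(x)\le\hp_{n,k}(x)+b(x,t/n)$ for all $x\in K$.

To define the centering, let $\xi=(X_1^1,\ldots,X_p^p)$ take its $i$th coordinate
from the $i$th observation. For $B\subset K$, put
\begin{equation}\label{A}
A_B(m)=\PP\{\xi\in B;\ X_i\le\xi\text{ and }S(\xi,Y_i)<m\text{ for }i=1,\ldots,p\}.
\end{equation}
For $p=1$, this is simply $\PP\{X\in B,\ S(X,Y)<m\}$. Finally, let
\[
\tau_n=\frac{p}{\rho_-}\log n,\qquad
a_n=\log\Bigl\{\frac{\tau_n^k}{k!}\,n^pA_K(\tau_n/n)\Bigr\}.
\]

\begin{theorem}\label{th1}
Suppose that \textup{(F)} holds.
\begin{enumerate}
\item[\textup{(i)}] Condition \textup{(U)} holds with a given continuous index
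$\rho_x>0$ if and only if, for all $z>0$,
\[
\sup_{x\in K}\bigl|\PP\{\varphi(x)-\hp_{n,0}(x)\ge z\,b(x,1/n)\}
-\exp(-z^{\rho_x})\bigr|\to0 .
\]
\item[\textup{(ii)}] Given \textup{(U)}, we have $a_n\sim\tau_n$ and
$T_n-a_n\dto G$. Equivalently, for all real $u$,
\[
\PP\bigl\{\hp_{n,k}(x)\le\varphi(x)\le\hp_{n,k}(x)+b(x,(a_n+u)/n)
\text{ for all }x\in K\bigr\}\to\exp(-e^{-u}).
\]
\item[\textup{(iii)}] Given \textup{(U)}, $\EE(T_n-a_n)^l\to\EE G^l$ for all
integers $l\ge1$.
\item[\textup{(iv)}] Given \textup{(U)}, if $\varphi$ is continuously
differentiable on $K$, then
\[
a_n=\log\biggl\{\frac{\tau_n^{p+k}}{k!}\int_K\prod_{i=1}^p
\frac{\rho_x\,\partial_i\varphi(x)}{b(x,\tau_n/n)}\,dx\biggr\}+o(1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By (i), our distributional hypothesis says only that the Weibull limit of
\cite{DFS} is attained uniformly. The law of $(X,Y)$ may be singular. For
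instance, a positive fraction of the firms may lie exactly on the frontier. The
slowly varying factor $r^{-\rho_x}\psi(x,r)$ need not converge, and no rate is
required in (U).
\end{remark}

\begin{remark}\label{inv}
Neither (U), $T_n$ nor $a_n$ changes when each input is transformed by a
continuous, strictly increasing map. Hence (F) need only hold after such a
transformation. For $p=1$, we may use the frontier itself as the map. Parts
(i)--(iii) therefore hold for \emph{every} continuous, strictly increasing
frontier when $p=1$.
\end{remark}

The theorem gives the exact uniform rate, including its constant.

\begin{corollary}\label{co1}
Under \textup{(F)} and \textup{(U)},
$\displaystyle\sup_{x\in K}\frac{\varphi(x)-\hp_{n,k}(x)}{b(x,\tau_n/n)}\pto1$.
\end{corollary}

\subsection{The error in supremum norm}

We now consider $\Delta_n=\sup_{x\in K}\{\varphi(x)-\hp_{n,k}(x)\}$. Here
different parts of the frontier compete on different scales, and we need more
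precise information on $\psi$. We assume that, uniformly on $K$,
\begin{equation}\label{pow}
\psi(x,r)=\ell_xr^{\rho_x}\{1+o(1/|\log r|)\}\qquad\text{as }r\downarrow0,
\end{equation}
where $\ell_x$ and $\rho_x$ are positive and H\"older continuous in $x$. For large
$n$, let $r_n$ be the largest root in $(0,1)$ of $\Theta_n(r)=1$, where
\[
\Theta_n(r)=\frac1{k!\,r^p}\int_K(n\ell_xr^{\rho_x})^{p+k}
\exp(-n\ell_xr^{\rho_x})\prod_{i=1}^p\{\rho_x\,\partial_i\varphi(x)\}\,dx .
\]

\begin{theorem}\label{th2}
Suppose that $\varphi$ is continuously differentiable on $K$ with positive partial
derivatives, and that \eqref{pow} holds. Then
$r_n\asymp(n^{-1}\log n)^{1/\rho_+}$ and
\[
p\log n\,(\Delta_n/r_n-1)\dto G .
\]
\end{theorem}

\begin{corollary}\label{co2}
If, in addition, $\ell_x=\ell$ and $\rho_x=\rho$ are constant, then
\[
n\ell\Delta_n^\rho-\frac p\rho\log(n\ell)
-\Bigl(p+k-\frac p\rho\Bigr)\log\Bigl(\frac p\rho\log n\Bigr)
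-\log\biggl\{\frac{\rho^p}{k!}\int_K\prod_{i=1}^p\partial_i\varphi(x)\,dx\biggr\}
\dto G .
\]
\end{corollary}

\begin{remark}
The scale factor $p\log n$ in Theorem~\ref{th2} involves no unknown parameter.
Note also that $\Delta_n$ is governed by the largest tail index, whereas $T_n$ is
governed by the smallest.
\end{remark}

\subsection{Simultaneous confidence bands}

To use Theorem~\ref{th1} for inference, we must estimate $b$ with a relative error
of smaller order than $1/\log n$. A logarithmic second order condition is enough.
\begin{itemize}
\item[(S)] There are $\kappa>0$ and numbers $\rho(x,r)$ such that, uniformly in
$x\in K$ and $s\in[1,4]$,
\[
\log\{\psi(x,sr)/\psi(x,r)\}=\rho(x,r)\log s+O(|\log r|^{-1-\kappa})
\qquad\text{as }r\downarrow0 .
\]
\end{itemize}
For example, (S) holds if
$\psi(x,r)=\ell_xr^{\rho_x}|\log r|^{\beta_x}\{1+O(|\log r|^{-1-\kappa})\}$
uniformly, with $\beta_x$ bounded.

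Let $j_n=\lceil(\log n)^4\rceil$ and $Z_l(x)=\hp_{n,lj_n-1}(x)$ for $l=1,2,4$. We
take the estimator of Pickands~\cite{Pick}, in the conditional form of
\cite{DFS}, and the corresponding estimate of $b(x,t/n)$:
\[
\frac1{\hat\rho_x}=\log_2\frac{Z_2(x)-Z_4(x)}{Z_1(x)-Z_2(x)},\qquad
\hat b(x,t)=\frac{Z_1(x)-Z_2(x)}{2^{1/\hat\rho_x}-1}
\Bigl(\frac t{j_n}\Bigr)^{1/\hat\rho_x}.
\]
Let $\hat g_i(x)$ be the difference quotient of $\hp_{n,0}$ in direction $e_i$
with step $1/\log n$, taken backward if the forward step leaves $K$. Put
\[
\hat\tau_n=\frac{p\log n}{\inf_K\hat\rho_x},\qquad
\hat a_n=\log\biggl\{\frac{\hat\tau_n^{\,p+k}}{k!}\int_K\prod_{i=1}^p
\frac{\hat\rho_x\,\hat g_i(x)}{\hat b(x,\hat\tau_n)}\,dx\biggr\}.
\]
Under the conditions below, these quantities are well defined with probability
tending to one.

\begin{theorem}\label{th3}
Suppose that $\varphi$ is continuously differentiable on $K$ with positive partial
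derivatives, and that \textup{(U)} and \textup{(S)} hold. For $0<\alpha<1$, put
$u_\alpha=-\log\{-\log(1-\alpha)\}$. Then
\[
\PP\bigl\{\hp_{n,k}(x)\le\varphi(x)\le\hp_{n,k}(x)+\hat b(x,\hat a_n+u_\alpha)
\text{ for all }x\in K\bigr\}\to1-\alpha .
\]
Moreover, $\hat b(x,\hat a_n+u_\alpha)/b(x,\tau_n/n)\pto1$, uniformly on $K$.
\end{theorem}

\begin{remark}
The width adapts to the local tail index. It exceeds the pointwise error scale
$b(x,1/n)$ by a factor $(\log n)^{1/\rho_x+o(1)}$. By Corollary~\ref{co1},
shrinking the band by any fixed factor sends its coverage to zero.
\end{remark}

\subsection{Examples}

In the examples, $p=1$ and $k=0$.

\begin{example}
We return to the two models of \cite{DFS}, Section 2.5, with $K=[c,1]$ and
$0<c<1$. For the uniform law on $\{0\le y\le x\le1\}$, we have $\varphi(x)=x$ and
$\psi(x,r)=r^2$. Corollary~\ref{co2} gives
\[
n\Delta_n^2-\tfrac12\log\{2(1-c)^2n\log n\}\dto G .
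\]
In their Cobb--Douglas model, $\varphi(x)=\sqrt x$ and
$\psi(x,r)=3r^2-2r^3/\sqrt x$, so
\[
3n\Delta_n^2-\tfrac12\log\{6(1-\sqrt c)^2n\log n\}\dto G .
\]
Theorem~\ref{th3} applies to both.
\end{example}

\begin{example}\label{ex2}
Uniformity cannot be dropped from (U). With probability $1/2$, let $X$ be uniform
on $[1,4]$ and let $X-Y$ be independent of $X$, with distribution function $r^2$
on $[0,1]$. Otherwise, let $(X,Y)=(3+U,3+U^2)$, with $U$ uniform on $[0,1/2]$. On
$K=[2,4]$, we have $\varphi(x)=x$, and $\psi(x,r)=r^3/18$ for all $r$ below a
positive threshold depending on $x$. Thus (F) holds, and \eqref{rv} holds at
every point with the same index and the same constant. Nevertheless,
$T_n-\frac23\log n$ is tight, whereas $\tau_n=\frac13\log n$. Moreover, \emph{no}
affine normalization of $T_n$ converges to $G$. The proof is in the Appendix.
\end{example}

\begin{example}\label{ex3}
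Condition (F) cannot be dropped either. Let $(X,Y)$ be uniform on $[0,1]^2$ and
$K=[1/2,1]$. Then $\varphi=1$ and $\psi(x,r)=xr$, so (U) holds. The variable $T_n$
lies between $E_n$ and $2E_n$, where $E_n=n\{1-\hp_{n,0}(1/2)\}/2$ is
asymptotically exponential. Every limit point of $T_n$ is thus non-degenerate and
non-negative. By convergence of types, no affine normalization converges to $G$.
\end{example}

\section{Concluding remarks}\label{concl}

The condition that characterizes the Weibull limit at one point, when it holds
uniformly, also determines the largest standardized error along an increasing
frontier. One might hope for the same conclusion under the pointwise condition, or
for all frontiers. Examples~\ref{ex2} and~\ref{ex3} show that both hopes are
false.

Some questions remain. Condition (U) is necessary for uniform Weibull convergence,
but we do not claim that it is necessary for the Gumbel law. For $p=1$, continuity
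and strict monotonicity of the frontier suffice; we do not know whether they can
replace (F) when $p\ge2$. Finally, Theorem~\ref{th3} is an asymptotic statement
for a fixed law, and $j_n$ was chosen for the proof. We have not studied the
finite-sample coverage of the band.

\appendix
\section*{Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

After an affine change of each input, we may take $K=[0,1]^p$. We write $|x|$ for
the maximum norm, $\one=(1,\ldots,1)$, and $x<x'$ for strict inequality in every
coordinate. Let $\mu$ be the law of $(X,Y)$, and let $L=pg_+$, a Lipschitz
constant of $\varphi$ on $K$. Since the marginals are continuous, $S$ is
continuous and there are almost surely no ties in any coordinate. Also,
$\psi(x,r)>0$ for $r>0$, $\psi(x,b(x,m))=m$, and almost surely
$\hp_{n,k}\le\varphi$ on $K$. All the lemmas assume (F) and (U).

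\begin{lemma}\label{potter}
For every $\eps>0$ there is $r_0>0$ such that, for $x,x'\in K$,
\begin{align}
\Bigl|\log\frac{\psi(x,sr)}{\psi(x,r)}-\rho_x\log s\Bigr|&\le\eps(1+\log s)
&&\text{if }s\ge1,\ sr\le r_0;\label{P1}\\
\log\psi(x',h)&\ge\log\psi(x,h)-\eps\log N
&&\text{if }x\le x',\ N\ge2,\ |x'-x|\le Nh\le r_0.\label{P2}
\end{align}
Uniformly on $K$, we have $\psi(x,r)=r^{\rho_x+o(1)}$ and
$b(x,m)=m^{1/\rho_x+o(1)}$. Also, $b(x,sm)\sim s^{1/\rho_x}b(x,m)$ as $m\to0$,
uniformly on $K$ and locally uniformly in $s>0$.
\end{lemma}

\begin{proof}
By monotonicity in $s$, the convergence in (U) is uniform for $s\in[1,2]$.
Iterating gives \eqref{P1}. The last two assertions follow, since $\psi(\cdot,r)$
is continuous and positive on $K$.

For \eqref{P2}, let $a\ge1$. As $x\le x'$ and $\varphi(x')-\varphi(x)\le LNh$, we
have $\psi(x',(a+L)Nh)\ge\psi(x,aNh)$. Apply \eqref{P1} at both points with
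$\eps'\le1$ in place of $\eps$. Take $r_0$ so small that this is allowed and that
$|\rho_x-\rho_{x'}|\le\eps'$. We obtain
\[
\log\psi(x',h)\ge\log\psi(x,h)-(\rho_++1)\log(1+L/a)-3\eps'\log(aN)-2\eps'.
\]
Now choose $a$ large, and then $\eps'$ small.
\end{proof}

\subsection*{Vacant inputs}

Let $\nu$ be either of $n\pm n^{2/3}$, and let $\Pi$ be a Poisson process with
intensity $\nu\mu$. The two processes can be coupled with the sample so that,
outside an event of probability $O(\exp(-n^{1/4}))$, the sample contains the
smaller one and is contained in the larger. For a closed cube $B\subset K$, let
$T(B)=\sup_{x\in B}nS(x,\hp_{n,k}(x))$. Let $T^\Pi(B)$ be the same quantity with
the estimator computed from $\Pi$. Adding points can only decrease it.

Fix a level $m=t/n<\min_KF_X$. For $x\in K$, define an open orthant and its input
facets by
\begin{align*}
Q(x)&=\{(x',y)\mid x'<x,\ S(x,y)<m\},\\
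Q_i(x)&=\{(x',y)\mid x'^{\,i}=x^i,\ x'^{\,j}<x^j\text{ for }j\ne i,\ S(x,y)<m\}.
\end{align*}
These sets are disjoint, and $\mu(Q(x))=m$. Call $(z_1,\ldots,z_p)$ a
\emph{corner with apex} $\xi$ if $z_i\in Q_i(\xi)$ for all $i$. Then $A_B(m)$ is
the $\mu^{\otimes p}$-measure of the corners with apex in $B$. Let
\[
V=\{x\in K\mid\Pi(Q(x))\le k\},\qquad
\pi(s)=\PP\{\mathrm{Poisson}(s)\le k\}.
\]
The set $V$ is compact, since $\{x\mid z\in Q(x)\}$ is open in $K$ for each $z$.
We use the multivariate Mecke formula (\cite{LP}, Theorem 4.4): the expected sum
of $f(z_1,\ldots,z_l,\Pi)$ over tuples of distinct points of $\Pi$ equals
$\nu^l\int\EE f(z_1,\ldots,z_l,\Pi\cup\{z_1,\ldots,z_l\})\,d\mu^{\otimes l}$.

\begin{lemma}\label{vac}
Let $B\subset K$ be a closed cube.
\begin{enumerate}
\item[\textup{(i)}] If $T^\Pi(B)>t$, then $V$ meets $B$. If $V$ meets the interior
of $B$, then $T^\Pi(B)\ge t$.
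\item[\textup{(ii)}] Let $x$ maximize $\sum_ix^i$ over $V\cap B$. For each $i$,
either $x^i$ is the largest $i$th coordinate in $B$, or $\Pi$ has a point in
$Q_i(x)$.
\item[\textup{(iii)}] If $R$ contains $Q_i(x)$ for all $i$ and all $x\in B$, then
$\PP(V\cap B\ne\emptyset)\le\{1+\nu\mu(R)\}^p\pi(\nu m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the standardized error at $x$ exceeds $t$, every point of $\Pi$ in $Q(x)$
lies strictly above the estimator at $x$. There are at most $k$ such points, so
$x\in V$. Conversely, let $x\in V$ be interior to $B$. Let $y$ be the $(k+1)$th
largest output among the points with input $<x$, or $0$ if there is none. Then
$S(x,y)\ge m$. For small $s>0$, the estimator at $x-s\one$ equals $y$. Let
$s\downarrow0$.

(ii) For small $s>0$, all points of $\Pi$ in $Q(x+se_i)$ lie in $Q(x)\cup Q_i(x)$.
If $Q_i(x)$ contains none, then $x+se_i\in V$, so $x+se_i\notin B$.

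(iii) By (ii), some $x\in V\cap B$ is determined by a set of $l$ coordinates and
by $l$ distinct points of $\Pi$ in $R\setminus Q(x)$. By Mecke's formula, each set
of $l$ coordinates contributes at most $\{\nu\mu(R)\}^l\pi(\nu m)$.
\end{proof}

Taking $B=K$ and $R$ the whole space, we see that for every $a>0$ there is $c_2$
such that
\begin{equation}\label{crude}
\PP(T_n>c_2\log n)=O(n^{-a}).
\end{equation}

\subsection*{Regular cells}

In the next three lemmas, $B\subset K$ is a closed cube of side $n^{-o(1)}$, and
$c_1\log n\le t\le c_2\log n$ for fixed $0<c_1<c_2$. All estimates are uniform in
$t$ and in the position of $B$. Write $b(x)=b(x,m)$, $\rho_B=\min_B\rho_x$ and
\[
I=\int_Bb(x)^{-p}\,dx .
\]
The points of $B$ within $1/\log n$ of a minimizer of $\rho_x$ have volume
$n^{-o(1)}$. Hence Lemma~\ref{potter} gives
\begin{equation}\label{I}
I=n^{p/\rho_B+o(1)}.
\end{equation}

Subdivide $B$ dyadically. Stop at a closed cube $C$, of side $h=h_C$, as soon as
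it contains a point $x_C$ with $b(x_C)\ge h$. For large $n$ this gives finitely
many \emph{cells}, all smaller than $B$. As the parent of $C$ was subdivided,
\begin{equation}\label{cell}
b<2h\text{ on }C,\qquad h\le b(x_C),\qquad c_0m\le\psi(x_C,h)\le m,
\end{equation}
with a constant $c_0>0$. In particular, there are at most $2^pI$ cells, and
$n^{-1/\rho_B+o(1)}\le h\le n^{-1/\rho_++o(1)}$.

Let $C^{(l)}$ be the set of points of $K$ within distance $lh$ of $C$. Put
$w=\lceil(L+3)/g_-\rceil$ and $C^*=C^{(2w+1)}$. Let $\omega(C)$ be the oscillation
of $\log\psi(\cdot,h)$ over $C^*$. By Lemma~\ref{potter} and the uniform
continuity of $\rho_x$, we have $\max_C\omega(C)=o(\log n)$. Call $C$ \emph{inner}
if its distance from $\partial B$ exceeds $\delta=n^{-1/(2\rho_+)}$.

\begin{lemma}\label{cells}
Fix $q>0$. There is a sequence $\theta_n\to0$ with the following property. If we
call \emph{regular} the inner cells with $\omega(C)<\theta_n$, then
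$\sum_{C\text{ not regular}}e^{q\omega(C)}=o(I)$.
\end{lemma}

\begin{proof}
The cells that are not inner fill a volume $O(\delta)$. Their number is therefore
at most $\delta n^{p/\rho_B+o(1)}$, and by \eqref{I} they contribute $o(I)$.

Fix $\theta_0>0$ and $J_0\ge2$. For $\theta_0\le\theta\le\max_C\omega(C)$, put
$J=\lceil J_0e^{2(q+1)\theta}\rceil=n^{o(1)}$. Choose $\eps\le\rho_-/(4p)$ so
small that $\eps\log(J+4w+3)\le\theta/2$ for every $\theta\ge\theta_0$, and take
$n$ large. Let $\mathcal B_h$ be the family of inner cells of side $h$ with
$\omega(C)\ge\theta$. Consider the translates $C+jh\one$, for $C\in\mathcal B_h$
and $1\le j\le J$. They are dyadic subcubes of $B$.

We first bound their overlap. Cells with a common translate lie on one diagonal,
within distance $Jh$ of each other. Order them along the diagonal and keep every
$(4w+3)$th one, obtaining $C_1,\ldots,C_l$. Every point of $C_i^*$ is then below
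every point of $C_{i+1}^*$. With $f=\log\psi(\cdot,h)$, \eqref{P2} gives
\[
\inf_{C_{i+1}^*}f\ \ge\ \sup_{C_i^*}f-\theta/2\ \ge\ \inf_{C_i^*}f+\theta/2 .
\]
Hence $f(x_{C_l})\ge f(x_{C_1})+(l-3)\theta/2$. By \eqref{cell},
$l\le3+2\theta_0^{-1}\log(1/c_0)$. So each cube occurs as a translate at most
$N_0$ times, where $N_0$ depends on $\theta_0$ but not on $J_0$.

Next, if $x$ lies in a translate of $C$, then $x\ge x_C$, and \eqref{P2} gives
$\psi(x,h)\ge c_0m(J+1)^{-\eps}$. By \eqref{P1}, $b(x)\le c_3J^{1/(2p)}h$, with
$c_3$ independent of $J$. Comparing volumes,
\[
Jh^p\,\#\mathcal B_h\le N_0\operatorname{Leb}\{x\in B\mid b(x)\le c_3J^{1/(2p)}h\}.
\]
Divide by $Jh^p$ and sum over the dyadic values of $h$. Summing a geometric
series under the integral, we get
\[
\sum_h\#\mathcal B_h\le2N_0c_3^pJ^{-1/2}I
\le2N_0c_3^pJ_0^{-1/2}e^{-(q+1)\theta}I .
\]
Now sum over $\theta=\theta_0,\theta_0+1,\ldots$. The inner cells with
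$\omega(C)\ge\theta_0$ contribute at most $c(\theta_0)J_0^{-1/2}I$ to
$\sum e^{q\omega(C)}$. As $J_0$ is arbitrary, they contribute $o(I)$. Finally, let
$\theta_0=\theta_n$ tend to zero slowly enough.
\end{proof}

From now on, $q=p\max(1,2/\rho_-)$. For a regular cell, put $r=b(x_C)\in[h,2h)$
and $\rho=\rho_{x_C}$. By (U) and $\omega(C)\to0$, we have
\begin{equation}\label{loc}
\psi(x,v)=m\{(v/r)^\rho+o(1)\},\qquad b(x)\sim r,
\end{equation}
uniformly over regular cells, $x\in C^*$ and $v\in[r/2,2r]$. For any cell,
\eqref{P1} and $\psi(x,h)\le me^{\omega(C)}$ give
$\int_Cb^{-p}=O(e^{q\omega(C)})$. So the irregular cells contribute $o(I)$ to $I$,
and the number of regular cells is of exact order $I$.

If $v^-$ and $v^+$ are the lowest and highest vertices of a cell $C$, put
\[
R(C)=\{(x,y)\mid x\le v^+,\ y>\varphi(v^-)-3h\}.
\]
For large $n$, this set contains $Q(x)$ and all $Q_i(x)$ for $x\in C$, even when
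$m$ is replaced by some $m'\sim m$. Moreover,
\begin{equation}\label{R}
\mu(R(C))\le\psi(v^+,(L+3)h)=O(me^{\omega(C)}).
\end{equation}
If $C$ is inner, then $\varphi(v^+-whe_i)\le\varphi(v^-)-3h$ for each $i$.
Consequently, $\mu$-almost every point of $R(C)$ has its input in $C^{(w)}$.

\subsection*{Counting corners}

Below, $M$ is a large fixed integer. Estimates hold for all $n$ beyond a threshold
depending on $M$. Implied constants do not depend on $M$ unless this is indicated.

\begin{lemma}\label{mass}
We have $A_B(m)\asymp m^pI$, and $A_B(m')\sim A_B(m)$ whenever $m'\sim m$. If
$\varphi$ is continuously differentiable, then
$A_B(m)\sim m^p\int_B\prod_i\{\rho_x\partial_i\varphi(x)/b(x)\}\,dx$.
\end{lemma}

\begin{proof}
The faces of cells carry no mass. Since $A_C(m')\le\mu(R(C))^p$, \eqref{R} and
Lemma~\ref{cells} show that the irregular cells contribute $o(m^pI)$.

Split a regular cell $C$ into $M^p$ cubes $D=(d,d+\sigma\one]$ of side
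$\sigma=h/M$. Put $y^\pm=\varphi(d)-r\mp(2L+1)\sigma$. If $|x-d|\le2\sigma$, then
$\varphi(x)-y^-\le r-\sigma$ and $\varphi(x)-y^+\ge r+\sigma$. So \eqref{loc}
gives
\begin{equation}\label{sand}
S(x,y^-)<m'<S(x,y^+)\qquad\text{for }|x-d|\le2\sigma .
\end{equation}
Define the slabs
\[
H_i^\pm(D)=\{(x,y)\mid d^i<x^i\le d^i+\sigma,\ \ x^j\le d^j\pm\sigma
\text{ for }j\ne i,\ \ y>y^\pm\}.
\]
By \eqref{sand}, the set of corners at level $m'$ with apex in $D$ contains
$\prod_iH_i^-(D)$ and is contained in $\prod_iH_i^+(D)$.

Let $d_i^\pm=d\pm\sigma(\one-e_i)$. The mass of $H_i^\pm(D)$ is
$S(d_i^\pm+\sigma e_i,y^\pm)-S(d_i^\pm,y^\pm)$. By \eqref{loc} and the mean value
theorem applied to $v\mapsto v^\rho$,
\begin{equation}\label{slab}
\mu(H_i^\pm(D))=\frac{m\rho}{r}\{\varphi(d_i^\pm+\sigma e_i)-\varphi(d_i^\pm)\}
+O(m/M^2)\asymp m/M .
\end{equation}
As $D$ varies, the two grids $\{d_i^+\}$ and $\{d_i^-\}$ differ in only
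$O(M^{p-1})$ points. All other leading terms in \eqref{slab} cancel, so
\[
\sum_D\{\mu(H_i^+(D))-\mu(H_i^-(D))\}=O(mM^{p-2}).
\]
The terms of this sum are non-negative. Changing one factor at a time, we deduce
that $\sum_D\prod_i\mu(H_i^+(D))$ and $\sum_D\prod_i\mu(H_i^-(D))$ differ by
$O(m^p/M)$. Hence
\begin{equation}\label{AC}
A_C(m')=\{1+O(1/M)\}\sum_D\prod_i\mu(H_i^-(D))\asymp m^p .
\end{equation}
The sum does not involve $m'$. In the differentiable case, \eqref{slab} and
\eqref{loc} show that it equals
$\{1+O(1/M)\}m^p\int_C\prod_i\{\rho_x\partial_i\varphi(x)/b(x)\}\,dx$. Sum over
the regular cells and let $M\to\infty$.
\end{proof}

For a cube $B$ or a cell, define
\[
\Lambda_B(t)=n^pA_B(t/n)\,t^ke^{-t}/k!\,.
\]
By Lemma~\ref{mass}, $\Lambda:=\Lambda_B(t)\asymp t^{p+k}e^{-t}I$. Note that
$\nu\sim n$ and $\nu m=t+o(1)$.

\begin{lemma}\label{poi}
There is a counting variable $W$, almost surely determined by the points of $\Pi$
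with input in the interior of $B$, such that $W\ge1$ implies $T^\Pi(B)\ge t$,
$\operatorname{Var}W=O(\Lambda)$, and
\[
|\EE W-\Lambda|+|\PP(W=0)-e^{-\Lambda}|+\PP(T^\Pi(B)>t,\ W=0)=O(\Lambda/M).
\]
\end{lemma}

\begin{proof}
\emph{First moment.} For a subcube $D$ of a regular cell $C$, let
$H_0(D)=\{(x,y)\mid x\le d-\sigma\one,\ y>y^-\}$. Its mass is $m\{1+O(1/M)\}$. Let
$(z_1,\ldots,z_p)\in\prod_iH_i^-(D)$ have apex $\xi$. By \eqref{sand}, every $x$
with $|x-\xi|\le\sigma$ satisfies
\begin{equation}\label{core}
H_0(D)\subset Q(x),\qquad\text{and}\qquad
z_i\in Q(x)\setminus H_0(D)\ \text{ if }x^i>\xi^i .
\end{equation}
Call such a tuple of points of $\Pi$ \emph{good} if
$\Pi(Q(\xi))=\Pi(H_0(D))=k$. Let $N_C$ be the number of good tuples with apex in
$C$. Let $N_C'\ge N_C$ be the number of all corners in $\Pi$ with apex in
$V\cap C$. Mecke's formula and \eqref{AC} give
\begin{align*}
\EE N_C&=e^{-\nu m}\sum_D\frac{\{\nu\mu(H_0(D))\}^k}{k!}\prod_i\nu\mu(H_i^-(D))
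=\{1+O(1/M)\}\Lambda_C(t),\\
\EE N_C'&=\nu^pA_C(m)\pi(\nu m)\sim\Lambda_C(t).
\end{align*}
Let $W$ be the number of regular cells with $N_C\ge1$. The variable $N_C$ depends
only on the points in $R(C)$, hence almost surely only on those with input in
$C^{(w)}$. This and Lemma~\ref{vac}(i) give the first two properties of $W$.

Suppose that $T^\Pi(B)>t$, and take the maximizer in Lemma~\ref{vac}(ii). Either
it lies in an irregular cell, or it is interior to $B$ and $N_C'\ge1$ for a
regular cell $C$. By Lemma~\ref{vac}(iii), \eqref{R} and Lemma~\ref{cells}, the
first case has probability $o(\Lambda)$. Therefore
\[
\PP(T^\Pi(B)>t,\ W=0)\le o(\Lambda)+\sum_{C\text{ regular}}\EE(N_C'-N_C)
=O(\Lambda/M).
\]

\emph{Second moment.} Call two regular cells $C,C'$, possibly equal,
\emph{neighbors} if $C^{(w)}$ meets $C'^{(w)}$. Then both lie in the starred
enlargement of the larger one. By \eqref{loc} and \eqref{cell}, their sides differ
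by a factor of at most $2$. Each cell thus has $O(1)$ neighbors, and $N_C$ is
independent of the family of counts in all other regular cells.

Consider two distinct good tuples in neighboring cells, with apexes $\xi$ and
$\xi'$. As there are no ties, $\xi\ne\xi'$. After exchanging the tuples if
necessary, $\xi'^{\,i}-\xi^i=|\xi'-\xi|$ for some $i$. Let $\sigma$ be the mesh of
the cell of $\xi$. If $|\xi'-\xi|\le\sigma$, then \eqref{core} puts $k+1$ points
of $\Pi$ in $Q(\xi')$, which is impossible. So $\xi^i<\xi'^{\,i}-\sigma$. By (F)
and \eqref{loc}, there is a constant $c>0$ such that
\[
\mu(Q(\xi)\cap Q(\xi'))\le\psi(\xi'-\sigma e_i,\ b(\xi')-g_-\sigma)\le(1-c/M)m .
\]
Thus $Q(\xi)\cup Q(\xi')$ has mass between $(1+c/M)m$ and $2m$, and contains at
most $2k$ points of $\Pi$. The two tuples consist of at most $2p$ distinct points
of $R(C)\cup R(C')$, a set of mass $O(m)$. Apply Mecke's formula to each of the
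finitely many ways in which the tuples can share points. For given neighbors, the
expected number of such pairs is $O(t^{2p+2k}e^{-(1+c/M)t})$. There are $O(I)$
pairs of neighbors, so
\begin{equation}\label{pairs}
\sum_C\EE N_C(N_C-1)+\sum_{C\ne C'\text{ neighbors}}\EE N_CN_{C'}=o(\Lambda).
\end{equation}
It follows that $\EE W=\Lambda\{1+O(1/M)\}$ and
$\operatorname{Var}W\le\EE W+o(\Lambda)$.

\emph{Poisson approximation.} We use Theorem 1 of Arratia \textit{et
al.}~\cite{AGG}. For a sum $W$ of indicators $\chi_C$, each independent of the
family of indicators outside its neighborhood, it gives
\[
|\PP(W=0)-e^{-\EE W}|\le\sum_{C,C'\text{ neighbors}}\EE\chi_C\,\EE\chi_{C'}
+\sum_{C\ne C'\text{ neighbors}}\EE\chi_C\chi_{C'} .
\]
Here the first sum is $O(It^{2p+2k}e^{-2t})=o(\Lambda)$, and the second is
$o(\Lambda)$ by \eqref{pairs}.
\end{proof}

\begin{lemma}\label{fin}
Let $B_1,B_2,\ldots$ be finitely many closed subcubes of $K$, depending on $n$,
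with disjoint interiors and a common side $n^{-o(1)}$. Let
$t_j\in[c_1\log n,c_2\log n]$. If $\sum_j\Lambda_{B_j}(t_j)\to\lambda<\infty$,
then
\[
\limsup\PP\{T(B_j)<t_j\text{ for all }j\}\le e^{-\lambda}
\le\liminf\PP\{T(B_j)\le t_j\text{ for all }j\}.
\]
Moreover, $\PP(T_n>t)=O(\Lambda_K(t))$ and $\PP(T_n<t)=O(1/\Lambda_K(t))$,
uniformly for $t$ in the same range.
\end{lemma}

\begin{proof}
The variables $W_j$ given by Lemma~\ref{poi} for the cubes $B_j$ are independent.
Hence
\[
\Bigl|\PP(W_j=0\text{ for all }j)-e^{-\sum_j\Lambda_{B_j}(t_j)}\Bigr|
\le\sum_j\bigl|\PP(W_j=0)-e^{-\Lambda_{B_j}(t_j)}\bigr|=O(\lambda/M)+o(1).
\]
Use the coupling with $\nu=n+n^{2/3}$ for the first inequality and with
$\nu=n-n^{2/3}$ for the second, and let $M\to\infty$. The last two bounds follow
from Lemma~\ref{poi} with $B=K$, by the inequalities of Markov and Chebyshev. The
coupling error is absorbed because $|\log\Lambda_K(t)|=O(\log n)$.
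\end{proof}

\subsection*{Proofs of the stated results}

\begin{proof}[Proof of Theorem~\ref{th1}]
(i) For $0<r\le\varphi(x)$, we have
$\PP\{\varphi(x)-\hp_{n,0}(x)\ge r\}=\{1-\psi(x,r)\}^n$. So the stated convergence
is equivalent to $n\psi(x,zb(x,1/n))\to z^{\rho_x}$, uniformly on $K$. This
follows from (U). Conversely, given a small $r$, choose $n=n(x,r)$ with
$1/(n+1)<\psi(x,r)\le1/n$. Then $n\to\infty$ uniformly as $r\downarrow0$, and
\[
n\psi\bigl(x,zb(x,\tfrac1{n+1})\bigr)\le\frac{\psi(x,zr)}{\psi(x,r)}
\le(n+1)\psi\bigl(x,zb(x,\tfrac1n)\bigr).
\]
This gives (U).

(ii) Lemma~\ref{mass} and \eqref{I}, with $B=K$, give $a_n\sim\tau_n$. They also
give $A_K((a_n+u)/n)\sim A_K(\tau_n/n)$, whence $\Lambda_K(a_n+u)\to e^{-u}$.
Apply Lemma~\ref{fin} with the single cube $K$, and use the continuity of the
limit in $u$.

(iii) Fix $l$, and choose $c_2>p/\rho_-$ so that \eqref{crude} holds with $a=l+1$.
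By Lemmas~\ref{potter} and~\ref{mass}, $\Lambda_K(t)\asymp e^{a_n-t}$ for
$\tau_n/2\le t\le c_2\log n$. Lemma~\ref{fin} then shows that $T_n-a_n$, truncated
to this range, has uniformly exponential tails. The event $\{T_n<\tau_n/2\}$ has
probability $O(n^{-c})$ for some $c>0$, and on it $|T_n-a_n|\le a_n$. The event
$\{T_n>c_2\log n\}$ has probability $O(n^{-l-1})$, and on it $|T_n-a_n|\le n$. So
$(T_n-a_n)^l$ is uniformly integrable.

(iv) This is the last assertion of Lemma~\ref{mass}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co1}]
With probability tending to one, $T_n\le t$ holds for $t=a_n+\sqrt{a_n}$ and fails
for $t=a_n-\sqrt{a_n}$. For both values, $b(x,t/n)\sim b(x,\tau_n/n)$ uniformly
on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Conditions (F) and (U) hold. Put $t_r(x)=n\ell_xr^{\rho_x}$ and
$t_r^*=\min_Kt_r$. For $r\le1$, we have $t_r^*\asymp nr^{\rho_+}$. On the range
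where $t_r^*\ge p+k$, the function $\Theta_n$ is strictly decreasing and
$|\log r|=O(\log n)$. Let $\eta$ be a common H\"older exponent, and split $K$ into
equal cubes $B_j$ of side of order $(\log n)^{-3/\eta}$. On each of them,
$\log t_r$ oscillates by $O((\log n)^{-2})$. When $t_r^*\asymp\log n$, we
therefore have
\[
\log\Theta_n(r)=(p/\rho_+)\log n-t_r^*+O(\log\log n).
\]
Hence $r_n$ exists and $t^*_{r_n}\sim(p/\rho_+)\log n$, which gives the order of
$r_n$.

Let $r=r_n\{1+u/(p\log n)\}$. The set where $t_{r_n}>t_{r_n}^*+\sqrt{\log n}$
contributes $o(1)$ to both $\Theta_n(r_n)$ and $\Theta_n(r)$, because the cube
containing the minimizer has volume $(\log n)^{-O(1)}$. On the complement,
$r_n^{\rho_x-\rho_+}$ is bounded, so $\rho_x\to\rho_+$ uniformly. There we have
$t_r-t_{r_n}\to u$. Thus $\Theta_n(r)\to e^{-u}$.

Take $c_2>p/\rho_+$ such that \eqref{crude} holds with $a=1$. Discard the cubes on
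which $t_r>2c_2\log n$ throughout. They contribute $o(1)$ to $\Theta_n(r)$, and
the error is less than $r$ on all of them when $T_n\le c_2\log n$. On each
remaining cube, \eqref{pow} gives $n\psi(x,r)=t_r(x)+o(1)$. So there are constants
with $t_j^-<n\psi(\cdot,r)<t_j^+$ on $B_j$ and $\max_j(t_j^+-t_j^-)\to0$. Since
$b(x,t_j^\pm/n)\sim r$ on $B_j$, Lemma~\ref{mass} gives
$\sum_j\Lambda_{B_j}(t_j^\pm)\to e^{-u}$. Finally,
\[
\{T_n\le c_2\log n,\ T(B_j)\le t_j^-\text{ for all }j\}\subset\{\Delta_n\le r\}
\subset\{T(B_j)<t_j^+\text{ for all }j\}.
\]
Lemma~\ref{fin} yields $\PP(\Delta_n\le r)\to\exp(-e^{-u})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co2}]
By \eqref{pow} and the order of $\Delta_n$, we have
$T_n=n\ell\Delta_n^\rho+o_p(1)$. Apply Theorem~\ref{th1}(ii) and (iv), with
$b(x,m)\sim(m/\ell)^{1/\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Consider the orthants $\{X\le x,\ Y>y\}$ whose coordinates are marginal quantiles
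at multiples of $1/n$. There are $O(n^{p+1})$ of them, and every orthant lies
between two whose masses differ by $O(1/n)$. By Bernstein's inequality and a union
bound, with probability tending to one,
\[
\bigl|\#\{i\mid X_i\le x,\ Y_i>y\}-nS(x,y)\bigr|
\le c\{\sqrt{nS(x,y)\log n}+\log n\}\qquad\text{for all }x,y,
\]
where $c$ is a constant. Taking $y=Z_l(x)$, we obtain, uniformly on $K$,
\begin{equation}\label{Z}
nS(x,Z_l(x))=lj_n\{1+O_p((\log n)^{-3/2})\},\qquad l=1,2,4 .
\end{equation}

Put $r_*=b(x,j_n/n)$ and $\rho_*=\rho(x,r_*)$. By (U) and (S),
$\rho_*\to\rho_x$ uniformly. Apply (S) at $r$ with $s=2,4$, and at $2r$ with
$s=2$. This shows that $\rho(x,2r)-\rho(x,r)=O(|\log r|^{-1-\kappa})$. Let
$\eta_n=(\log\log n)^2(\log n)^{-1-\kappa}+(\log n)^{-3/2}$. Chaining over
$O(\log\log n)$ doublings, we get
\begin{equation}\label{chain}
n\psi(x,sr_*)=j_ns^{\rho_*}\{1+O(\eta_n)\}\qquad\text{for }|\log s|=O(\log\log n).
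\end{equation}
By \eqref{P1}, this range contains all $s$ with $n\psi(x,sr_*)\in[1,5j_n]$. So
\eqref{Z} gives $\varphi(x)-Z_l(x)=r_*l^{1/\rho_*}\{1+O_p(\eta_n)\}$. Consequently,
\[
1/\hat\rho_x=1/\rho_*+O_p(\eta_n),\qquad
\hat b(x,t)=r_*(t/j_n)^{1/\rho_*}\{1+O_p(\eta_n\log\log n)\},
\]
uniformly for $x\in K$ and $1\le t\le2\tau_n$. Since
$\eta_n\log n\log\log n\to0$, \eqref{chain} yields, with the same uniformity,
\begin{equation}\label{cal}
n\psi(x,\hat b(x,t))=t+o_p(1),\qquad \hat b(x,t)/b(x,t/n)\pto1 .
\end{equation}

By Corollary~\ref{co1}, the uniform error of $\hp_{n,0}$ is $o_p(1/\log n)$. Hence
$\hat g_i\pto\partial_i\varphi$ uniformly. Also, $\hat\tau_n/\tau_n\pto1$.
Theorem~\ref{th1}(iv) now gives $\hat a_n-a_n\pto0$, and the assertion on the
width follows. Fix $\eps>0$. By \eqref{cal}, outside an event of vanishing
probability, the band covers $\varphi$ if $T_n\le a_n+u_\alpha-\eps$ and fails to
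cover it if $T_n>a_n+u_\alpha+\eps$. Apply Theorem~\ref{th1}(ii) and let
$\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof for Example~\ref{ex2}]
The first component of the mixture contributes $r^3/18$ to $\psi(x,r)$ for
$x\in K$ and $r\le1$. The second contributes nothing if $x\le3$, or if $x=3+s$ and
$r\le s/2$. Let $\hp^0$ be the FDH estimator built from the observations of the
first type. Theorem~\ref{th1}, applied to this subsample, gives
\begin{equation}\label{first}
\sup_{x\in K}n\{x-\hp^0(x)\}^3/18=\{1/3+o_p(1)\}\log n .
\end{equation}
Let $3+s_n$ be the smallest input among the first-type observations with output
above $3$. Then $E_n=ns_n^3/18$ converges in distribution to a standard
exponential variable $E$. The output of this observation is $3+s_nV_n$, where the
law of $V_n\in(0,1)$ does not depend on $n$ (given $s_n\le1$).

The following statements hold with probability tending to one. For
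$s_n\le s\le1$, we have $\hp^0(3+s)>3+\min(s,1/2)^2$. Indeed, for $s\le n^{-1/4}$
this follows from $s_nV_n>n^{-1/2}$, and for larger $s$ from \eqref{first}. So
outside $(3,3+s_n)$ the second component adds nothing to the standardized error,
which is bounded by \eqref{first}. Inside this interval, and to the left of the
first observation of the second type, it adds $O_p(1)$. On the rest of the
interval, the standardized error equals $n$ times the distance to the preceding
second-type input, plus a term in $[0,E_n]$.

Given the first-type observations, the second-type inputs are independent and
uniform. By the classical limit law for the maximal uniform spacing, $n$ times
their largest gap in $(3,3+s_n)$ equals $\log(ns_n)+G_n$, where
$(G_n,E_n)\dto(G,E)$ with $G$ and $E$ independent. Hence
\[
G_n+\tfrac13\log(18E_n)\le T_n-\tfrac23\log n\le G_n+\tfrac13\log(18E_n)+E_n
\]
with probability tending to one. The middle term is thus tight. Each of its limit
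points $T$ satisfies
\[
\PP(T\le-u)\ge\PP(G\le-1)\,\PP(18E\le e^{-3u})\ge ce^{-3u},\qquad u\ge0,
\]
for some $c>0$. So $T$ is non-degenerate, and it is not of Gumbel type, since
Gumbel laws have doubly exponential left tails. The convergence of types theorem
completes the proof.
\end{proof}

\end{document}
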